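\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\ba}{\mathbf{a}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Gal}{Gal}

\title{Quantum Compilation on Heterogeneous Phase Grids:\\
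Exact Synthesis and Near-Optimal Compression for Every LCM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which unitaries can be implemented exactly from phase rotations on grids of orders $a_1,\dots,a_s$, and how many rotations are needed in the worst case. The weighted ZX-calculus of Cho, Cheng and Li tracks such phases on the grid of order $L=\lcm(4,a_1,\dots,a_s)$. We show that this number also governs the operators: with Clifford and Toffoli gates and clean ancillas, the implementable unitaries are exactly those with entries in $\Z[1/2,e^{2\pi i/L}]$.

It follows that the Clifford-cyclotomic gate set of degree $n$ implements every unitary over $\Z[1/2,e^{2\pi i/n}]$ for \emph{every} $n$ divisible by $8$. This answers a question of Amy et al.\ for all such $n$. It was previously known for $n=2^k$ and $n=3\cdot2^k$.

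We then introduce \emph{Winding-Register Compression} (WRC). In polynomial time it rewrites any circuit on the grid of order $L$, whatever its size, as an exactly equivalent circuit of Clifford gates, Toffoli gates and at most $2\lceil\log_2L\rceil-3$ rotations. For $L\ge16$, an explicit unitary needs at least $2\log_2(\varphi(L)/3)$ rotations, even if arbitrary real angles are allowed. The worst-case count is therefore $2\log_2L+O(\log\log\log L)$.
\end{abstract}

\tableofcontents

% ======================================================
\section{Introduction}
\label{sec:intro}
% ======================================================

Digital control restricts the phase of a rotation to a finite grid, and different control channels may use different grids. Cho, Cheng and Li~\cite{CCL} model this with the WPL--ZX calculus, in which each spider records the order of its grid. Their central observation is that fusing two spiders produces a phase on the least-common-multiple (LCM) grid. They build on it a normalization procedure, WZCC, intended to return small circuits that respect the hardware grids.

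Closure under fusion gives a necessary condition on what the hardware can do. It does not say which operators are reachable, or how far a circuit can be compressed. This paper treats both questions for exact, measurement-free circuits.

\subsection*{Motivation: from phases to operators}

Write $\zeta_n=e^{2\pi i/n}$ and $R_n=\Z[1/2,\zeta_n]$. If all phases of a circuit lie on the grid of order $L$, with $4\mid L$, then its matrix has entries in $R_L$, up to the phase convention for the Hadamard gate. A compiler needs the converse. Diagrammatic rewriting can destroy the circuit structure of a diagram while keeping its matrix, and one wants to know that a circuit on the original grids can be recovered from that matrix. Since the LCM of several grid orders can be any integer, the converse is needed for general $L$.

\subsection*{Limitations of existing results}

\begin{itemize}
\item \textbf{Normalization of weighted diagrams.}
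The normal form of~\cite{CCL} replaces each connected component by one spider. This is valid for a component of one colour, after a correction to the fusion formula, but not in general (Remark~\ref{rem:source}). No optimality bound is proved there.

\item \textbf{Exact synthesis is known for few grids.}
Giles and Selinger~\cite{GS} proved that Clifford+$T$ circuits with an ancilla implement all unitaries over $R_8$. Amy et al.~\cite{AGKMMR} extended this to Clifford-cyclotomic circuits of degree $n=2^k$ and asked about other degrees. Dinh and Ross~\cite{DR} obtained $n=3\cdot2^k$, $k\ge3$. Deaconu~\cite{Dea} recently showed that one ancilla suffices for $n=2^k$, and proved analogues for qudits of prime dimension $p$ and phases of order $p^k$. Mare\v{c}ek and Lawrence~\cite{ML} showed that the statement fails for $n=4p^e$ with $p$ an odd prime, because the Toffoli gate is then unreachable. To our knowledge no case with a prime factor $p\ge5$, or with $9\mid n$, had a positive answer on qubits.

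\item \textbf{Diagrams are not circuits.}
Jeandel, Perdrix and Vilmart~\cite{JPV} give normal forms for ZX-diagrams with rational angles. These normal forms use postselection, so they do not provide unitary circuits.

\item \textbf{Catalysis and batching have restricted scope.}
Catalytic embeddings~\cite{ACGMMR,AGKMMR,KRW} remove rotations of order $2^k$ using a reusable state. For grids with an odd prime factor, the analogous state cannot be prepared exactly (Proposition~\ref{prop:nocat}). Hamming weight phasing~\cite{Gid,Kiv} merges equal rotations, but only those that can be applied in parallel.
\end{itemize}

\subsection*{Contributions of this work}

\begin{enumerate}
\item \textbf{Exact synthesis on every LCM grid (Section~\ref{sec:synthesis}).}
A unitary has a circuit of Clifford gates, Toffoli gates and native rotations if and only if its entries lie in $R_L$ (Theorem~\ref{thm:synthesis}). The circuit uses at most $\lceil\log_2L\rceil+4$ ancillas. If $8\mid L$, the Toffoli gates can be eliminated. We also identify the minimal grid of a unitary.

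\item \textbf{Winding-Register Compression (Section~\ref{sec:wrc}).}
Every circuit on $s$ grids can be rewritten in polynomial time so that at most $2\log_2(L/4)+3s$ native rotations remain (Theorem~\ref{thm:wrc}). For one grid the bound is $2\lceil\log_2L\rceil-3$. The input rotations need not commute.

\item \textbf{A matching lower bound (Section~\ref{sec:lower}).}
For $L\ge16$, some unitary on the grid needs $2\log_2(\varphi(L)/3)$ rotations, where $\varphi$ is Euler's function (Theorem~\ref{thm:lower}). For one grid, the two bounds differ by $O(\log\log\log L)$, and by $O(1)$ when $L$ has a bounded number of prime factors.
\end{enumerate}

\subsection*{Structure of the paper}

Section~\ref{sec:background} fixes the circuit model and the arithmetic of the LCM grid. Section~\ref{sec:synthesis} proves the synthesis theorem. Section~\ref{sec:wrc} presents WRC, and Section~\ref{sec:lower} proves the lower bound. Section~\ref{sec:outlook} lists limitations and open problems. Appendix~\ref{app:proofs} proves a dilation lemma.

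% ======================================================
\section{Background: Phase Grids, Circuits and Weighted Spiders}
\label{sec:background}
% ======================================================

\subsection*{Phase grids and native circuits}

Let $\mu_n$ be the group of $n$-th roots of unity. Put
\[
\D=R_4=\Z[1/2,i],\qquad h=\frac{1+i}{2},\qquad
H'=\zeta_8H=h\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad
P(w)=\diag(1,w).
\]
The ring $\D$ is dense in $\C$, and $h$ is a unit of $\D$ with $|h|^2=1/2$. The norm of a matrix is its operator norm.

\begin{definition}[Native circuits]
The \emph{base gates} are $X$, $CX$, the Toffoli gate, $S=P(i)$ and $H'$. A \emph{grid list} is a tuple $\ba=(a_1,\dots,a_s)$ of positive integers, and throughout we write
\[
L=\lcm(4,a_1,\dots,a_s),\qquad \zeta=\zeta_L .
\]
A \emph{native rotation} is a gate $P(w)$ with $w\in\mu_{a_t}$ for some $t$. An \emph{$\ba$-circuit} consists of base gates and native rotations. Its \emph{rotation count} is the number of its gates that are not base gates.
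\end{definition}

All these gates have finite order, so the inverse of an $\ba$-circuit is an $\ba$-circuit.

\begin{definition}[Exact implementation]
A circuit $C$ \emph{implements} a unitary $U$ with $c$ clean ancillas if $C(\ket{0^c}\otimes x)=\ket{0^c}\otimes Ux$ for every vector $x$. Global phases are not ignored unless we say so.
\end{definition}

We use the following result of Amy, Glaudell and Ross.

\begin{theorem}[{\cite[main theorem, part (iv)]{AGR}}]
\label{thm:agr}
Every $2^m\times2^m$ unitary with entries in $\D$ is implemented by a circuit of base gates with one clean ancilla.
\end{theorem}

\subsection*{Weighted spiders and fusion}

\begin{definition}[Weighted spiders~\cite{CCL}]
A weighted $Z$-spider with label $(a,\alpha,k)$, $m$ inputs and $n$ outputs denotes the map
\[
\ket{0}^{\otimes n}\bra{0}^{\otimes m}+e^{i\theta}\ket{1}^{\otimes n}\bra{1}^{\otimes m},
\qquad \theta=\alpha+\frac{2\pi}{a}k .
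\]
An $X$-spider is the same map with a Hadamard gate on every leg. An \emph{$\ba$-diagram} is built from wires, Hadamard gates and spiders with $a$ in $\ba$, $\alpha\in\frac{2\pi}{a}\Z$ and $k\in\Z$.
\end{definition}

The indices $k\in\frac1a\Z$, which are also allowed in~\cite{CCL}, are covered by putting $a^2$ in the grid list.

\begin{remark}[Two corrections]
\label{rem:source}
With $M=\lcm(a_1,a_2)$, the sound fusion of two labels is
\[
\Bigl(M,\ \alpha_1+\alpha_2,\ \tfrac{M}{a_1}k_1+\tfrac{M}{a_2}k_2\Bigr),
\]
since the angles $\theta$ then add. The rule in~\cite{CCL} also multiplies $\alpha_j$ by $M/a_j$. It sends $(2,\pi,0)$ and $(4,0,0)$ to $(4,2\pi,0)$, and so identifies $P(-1)$ with the identity.

Moreover, a connected diagram need not equal one spider. The chain $Z(\frac\pi2)X(\frac\pi2)Z(\frac\pi2)$ is proportional to $H$. A spider with one input and one output commutes with $Z$ or with $X$, and $H$ commutes with neither. Our proofs use no result of~\cite{CCL}.
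\end{remark}

\subsection*{Arithmetic of the LCM grid}

\begin{definition}[Bit length and phase gradient]
Put $L_0=4$, $L_t=\lcm(L_{t-1},a_t)$ and $e_t=L_t/L_{t-1}$. The \emph{bit length} of $\ba$ is
\[
b(\ba)=\sum_{t=1}^s\lceil\log_2e_t\rceil\ \le\ \log_2(L/4)+s .
\]
On an $r$-qubit register, the \emph{gradient gate} and \emph{gradient state} are
\[
G_r=\sum_{j<2^r}\zeta^{-j}\ket{j}\bra{j},\qquad
\psi_r=G_rH'^{\otimes r}\ket{0^r}=h^r\sum_{j<2^r}\zeta^{-j}\ket{j}.
\]
\end{definition}

\begin{lemma}[LCM digits]
\label{lem:digits}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For $u\in\mu_L$, the gate $P(u)$ is a product of $S$ gates and at most $s$ native rotations. Hence $G_r$ has an $\ba$-circuit without ancillas.
\item With clean ancillas, $G_r$ has an $\ba$-circuit with at most $b(\ba)$ rotations. It can be constructed in time polynomial in $r$, $s$ and $\log L$.
\end{enumerate}
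\end{lemma}

\begin{proof}
The group $\mu_{L_t}$ is generated by $\mu_{L_{t-1}}$ and $\zeta_{a_t}$. So $\mu_{L_t}/\mu_{L_{t-1}}$ is cyclic of order $e_t$ and generated by $\zeta_{a_t}$. Descending from $t=s$ to $t=1$, we write every $u\in\mu_L$ uniquely as
\begin{equation}
\label{eq:digits}
u=i^{\nu_0}\prod_{t=1}^s\zeta_{a_t}^{\nu_t},\qquad 0\le\nu_0<4,\quad 0\le\nu_t<e_t .
\end{equation}
If the element remaining at stage $t$ is $\zeta_{L_t}^j$, then $\nu_t$ solves $\nu_tL_t/a_t\equiv j\pmod{e_t}$. The digits are thus computable in polynomial time.

Part (i) follows from~\eqref{eq:digits} and $G_r=\bigotimes_{c<r}P(\zeta^{-2^c})$.

For (ii), compute the digits of $\zeta^{-j}$ from $j$ into clean registers with a reversible circuit~\cite{Ben}. Apply $S$ and $S^2$ to the two bits of $\nu_0$. For $t\ge1$, apply $P(\zeta_{a_t}^{2^c})$ to bit $c$ of $\nu_t$. Then uncompute the digits.
\end{proof}

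% ======================================================
\section{Exact Synthesis on the LCM Grid}
\label{sec:synthesis}
% ======================================================

The construction has three stages. We write $U$ as the value at $\zeta$ of a matrix polynomial over $\D$ that is small on the whole unit circle. We then evaluate that polynomial between two gradient states, which gives a circuit containing $U/2$ as a block. One round of amplitude amplification turns this block into $U$.

\subsection*{Bounded polynomial lifts}

Any matrix over $R_L$ is a polynomial in $\zeta$ with coefficients over $\D$, but the obvious polynomial may be large elsewhere on the circle. The next lemma corrects it by interpolating the Galois conjugates of $U$. The interpolation kernel is the classical one of Fej\'er and Jackson~\cite[Ch.~X]{Zyg}.

\begin{lemma}[Bounded lift]
\label{lem:lift}
Let $L=4\ell$ and let $U$ be a unitary matrix over $R_L$. There is a matrix polynomial $A(z)=\sum_kA_kz^k$ of degree at most $2\ell-2$, with coefficients over $\D$, such that
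\[
A(\zeta)=U\qquad\text{and}\qquad\max_{|z|=1}\|A(z)\|<\sqrt2 .
\]
\end{lemma}

\begin{proof}
Let $\Gamma=\Gal(\Q(\zeta)/\Q(i))$ and $f(z)=\prod_{\sigma\in\Gamma}(z-\sigma\zeta)$. This polynomial is monic, has coefficients in $\Z[i]$, and has distinct roots. Since $\zeta^\ell=i$, its roots are among the $\ell$ solutions $z_0,\dots,z_{\ell-1}$ of $z^\ell=i$. In particular $\deg f\le\ell$.

Since $R_L=\D[\zeta]$, division by $f$ gives a matrix polynomial $B$ over $\D$ with $\deg B<\ell$ and $B(\zeta)=U$. For $\sigma\in\Gamma$ we have $B(\sigma\zeta)=\sigma(U)$. This matrix is unitary, because $\Gal(\Q(\zeta)/\Q)$ is abelian and so $\sigma$ commutes with complex conjugation.

Define
\[
\lambda_t(z)=\frac1\ell\sum_{j=0}^{\ell-1}(z/z_t)^j .
\]
Then $\lambda_t(z_t)=1$ and $\lambda_t(z_u)=0$ for $u\neq t$. The sum $\sum_tz_t^{c}$ vanishes for $0<|c|<\ell$. Hence, for $|z|=1$,
\[
\sum_t|\lambda_t(z)|^2=\frac1{\ell^2}\sum_{j,k=0}^{\ell-1}z^{j-k}\sum_tz_t^{k-j}=1 .
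\]
Now put
\[
A_*(z)=\sum_{t\,:\,f(z_t)=0}\lambda_t(z)^2\,B(z_t).
\]
This polynomial has complex coefficients and degree at most $2\ell-2$. Each $B(z_t)$ in the sum is unitary, so $\|A_*(z)\|\le1$ on the unit circle. Also $A_*$ agrees with $B$ at every root of $f$. Therefore $A_*=B+fQ_*$ for some complex matrix polynomial $Q_*$.

Approximate the coefficients of $Q_*$ by matrices over $\D$, without raising the degree, to get $Q$. Then $A=B+fQ$ has coefficients over $\D$ and satisfies $A(\zeta)=U$ exactly. If the approximation is close enough, $\|A(z)-A_*(z)\|<\sqrt2-1$ on the circle.
\end{proof}

\subsection*{Dilation and amplification}

\begin{lemma}[Dyadic dilation]
\label{lem:dilation}
Let $K$ be an $n\times n$ matrix over $\D$ with $\|K\|<1$. There is an $8n\times8n$ unitary over $\D$ whose upper left block is $K$.
\end{lemma}

The proof is in Appendix~\ref{app:proofs}. The next lemma is the oblivious amplitude amplification of Berry et al.~\cite{BCCKS}. We include the short calculation.

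\begin{lemma}[Amplification]
\label{lem:oaa}
Let $W$ and $U$ be unitary and let $J$ be an isometry with $J^\dagger WJ=U/2$. Put $\Xi=I-2JJ^\dagger$. Then $-W\Xi W^\dagger\Xi WJ=JU$.
\end{lemma}

\begin{proof}
Write $M=U/2$ and $V=-W\Xi W^\dagger\Xi W$. Expanding both factors $\Xi$ gives
\[
J^\dagger VJ=3M-4MM^\dagger M=U .
\]
So the projection of $VJx$ onto the range of $J$ is $JUx$. This vector has the same norm as $VJx$, and therefore equals it.
\end{proof}

\subsection*{The synthesis theorem}

\begin{theorem}[Exact synthesis]
\label{thm:synthesis}
Let $\ba$ be any grid list. A $2^m\times2^m$ unitary $U$ is implemented by an $\ba$-circuit with clean ancillas if and only if its entries lie in $R_L$. In that case $\lceil\log_2L\rceil+4$ ancillas suffice.
\end{theorem}

\begin{proof}
Every gate of an $\ba$-circuit has entries in $R_L$, and $U$ is a submatrix of the matrix of the circuit. This proves necessity.

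For sufficiency, take $A$ from Lemma~\ref{lem:lift}. Put $r=\lceil\log_2L\rceil-1$ and $N=2^r$, so that $N\ge2\ell$. Add a counter of $r+1$ qubits and define
\[
K(\ket j\otimes x)=
\begin{cases}
h\sum_k\ket{j+k}\otimes A_kx,& 0\le j<N,\\
0,& N\le j<2N.
\end{cases}
\]
All indices $j+k$ are below $2N$, and $K$ has entries in $\D$.

Identify $\sum_j\ket j\otimes x_j$ with the vector polynomial $\sum_jx_jz^j$. Then $K$ discards the terms with $j\ge N$ and multiplies the rest by $hA(z)$. By Parseval's identity,
\[
\|K\|\le|h|\max_{|z|=1}\|A(z)\|<1 .
\]
Lemma~\ref{lem:dilation} gives a unitary $W_0$ over $\D$, on three more qubits, with $(\bra{000}\otimes I)W_0(\ket{000}\otimes I)=K$.

Let $E_r=G_rH'^{\otimes r}$ act on the $r$ low bits of the counter, and let $E_{r+1}=G_{r+1}H'^{\otimes(r+1)}$ act on the whole counter. Both are $\ba$-circuits without ancillas, by Lemma~\ref{lem:digits}(i). Put $W=E_{r+1}^\dagger W_0E_r$ and $Jx=\ket{0^{r+4}}\otimes x$. Regarding $\psi_r$ as a state of the whole counter, we get
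\begin{align*}
J^\dagger WJ
&=(\psi_{r+1}^\dagger\otimes I)\,K\,(\psi_r\otimes I)\\
&=\bar h^{\,r+1}\,h\,h^r\sum_{j<N}\sum_k\zeta^{j+k}\zeta^{-j}A_k
=2^{-(r+1)}N\,A(\zeta)=\tfrac12U .
\end{align*}
By Lemma~\ref{lem:oaa}, the product $W(-\Xi)W^\dagger\Xi W$ implements $U$ with $r+4$ clean ancillas.

The factors $W_0$, $W_0^\dagger$ and $\pm\Xi$ are unitaries over $\D$. By Theorem~\ref{thm:agr} they have base circuits, which can share one further clean ancilla. The total number of ancillas is $r+5=\lceil\log_2L\rceil+4$.
\end{proof}

\begin{corollary}[Clifford-cyclotomic circuits]
\label{cor:cyclotomic}
Let $n$ be divisible by $8$. A $2^m\times2^m$ unitary is implemented by a circuit over $\{H,S,CX,P(\zeta_n)\}$ with clean ancillas if and only if its entries lie in $R_n$. At most $\lceil\log_2n\rceil+4$ ancillas are needed.
\end{corollary}

\begin{proof}
These gates have entries in $R_n$, since $1/\sqrt2\in R_8$. Conversely, apply Theorem~\ref{thm:synthesis} with $\ba=(n)$. We have $X=HS^2H$, $H'=(SH)^3H$ and $T=P(\zeta_n)^{n/8}$. The Toffoli gate has an exact Clifford+$T$ circuit without ancillas~\cite[Sec.~4.3]{NC}.
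\end{proof}

\begin{remark}[The role of the Toffoli gate]
By Lemma~\ref{lem:digits}(i), the same substitution removes the Toffoli gates for any grid list with $8\mid L$. They cannot be removed when $L=4p^e$ with $p$ an odd prime~\cite{ML}. Theorem~\ref{thm:synthesis} shows that the Toffoli gate is the only thing missing in those cases.
\end{remark}

\subsection*{Minimal grids and diagram extraction}

\begin{corollary}[Minimal grid of a unitary]
Let $U$ be a $2^m\times2^m$ unitary with entries in some $R_n$. There is a unique multiple $L(U)$ of $4$ such that, for every grid list $\ba$, the unitary $U$ has an $\ba$-circuit if and only if $L(U)$ divides $\lcm(4,a_1,\dots,a_s)$.
\end{corollary}

\begin{proof}
The ring of integers of $\Q(\zeta_n)$ is $\Z[\zeta_n]$, and $\Q(\zeta_n)\cap\Q(\zeta_{n'})=\Q(\zeta_{\gcd(n,n')})$; see~\cite[Ch.~2]{Was}. Hence $R_n\cap R_{n'}=R_{\gcd(n,n')}$. The multiples $n$ of $4$ for which $U$ has entries in $R_n$ thus form a set closed under greatest common divisors and under taking multiples. Let $L(U)$ be its least element and apply Theorem~\ref{thm:synthesis}. Uniqueness follows by taking lists of one grid.
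\end{proof}

\begin{corollary}[Extraction on the original grids]
\label{cor:extraction}
Suppose that an $\ba$-diagram denotes $2^{t/2}U$, with $t\in\Z$ and $U$ unitary. Then $\zeta_8^cU$ has an $\ba$-circuit for some integer $c$.
\end{corollary}

\begin{proof}
Wires and $Z$-spiders have entries in $R_L$. Also $H=\zeta_8^{-1}H'$ and $1/\sqrt2=\zeta_8^{-1}h$, with $h$ a unit of $R_L$. So $U$ is a power of $\zeta_8$ times a matrix over $R_L$, and Theorem~\ref{thm:synthesis} applies.
\end{proof}

No flow condition or other assumption on the shape of the diagram is needed.

\subsection*{Comparison with catalytic embeddings}

The proof in~\cite{AGKMMR} replaces $\zeta$ by a unitary $\Lambda$ over a smaller ring. It then prepares an eigenvector of $\Lambda$ with eigenvalue $\zeta$, called the catalyst. The following observation shows that this method cannot remove an odd prime from the grid. Its congruence is the one used for a different purpose in~\cite{ML}.

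\begin{proposition}[No exactly preparable catalyst]
\label{prop:nocat}
Let $L=p^eL'$, where $p$ is an odd prime, $e\ge1$ and $p\nmid L'$. Let $\Lambda$ be a unitary over $\Q(\zeta_{L'})$. Then no unit vector $\chi$ with entries in $R_L$ satisfies $\Lambda\chi=\zeta\chi$.
\end{proposition}

\begin{proof}
Suppose that $\chi$ exists, and take $\sigma\neq1$ in $\Gal(\Q(\zeta)/\Q(\zeta_{L'}))$. Then $\sigma\chi$ is an eigenvector of $\Lambda$ with eigenvalue $\sigma\zeta\neq\zeta$. Hence $\chi^\dagger\sigma\chi=0$.

Let $\mathfrak p$ be a maximal ideal of $R_L$ containing $p$. Every root of unity of $p$-power order is congruent to $1$ modulo $\mathfrak p$. Since $R_L=R_{L'}[\zeta_{p^e}]$, it follows that $\sigma x\equiv x$ for all $x\in R_L$. Therefore $\chi^\dagger\sigma\chi\equiv\chi^\dagger\chi=1\pmod{\mathfrak p}$, a contradiction.
\end{proof}

% ======================================================
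\section{Winding-Register Compression: WRC}
\label{sec:wrc}
% ======================================================

\subsection*{Motivation and overview}

Adding $k$ to a counter in the state $\psi_r$ multiplies the state by $\zeta^k$, except on the terms where the counter wraps around. This is phase kickback~\cite{KSV,Gid}. When $\zeta^{2^r}\neq1$, each wrap leaves a phase error, which one extra rotation can correct, as in the phase catalysis of Gidney and Fowler~\cite{GF}. Correcting after each addition costs one rotation per addition, and so saves nothing on a sequential circuit.

WRC postpones all the corrections. The counter is made so long that it wraps at most once during the entire circuit. A single \emph{winding qubit} records the wrap and receives the correction. The main point is that this qubit can then be erased exactly, even though the additions were interleaved with gates that do not commute with them.

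\begin{definition}[Counter substitution]
Consider a family of circuits
\begin{equation}
\label{eq:family}
C(z)=V_g\,P(z^{k_g})_{q_g}\,V_{g-1}\cdots V_1\,P(z^{k_1})_{q_1}\,V_0=\sum_kz^kC_k,\qquad |z|=1 .
\end{equation}
Here the $V_j$ are base circuits, the $k_j$ are nonnegative integers, and the $j$-th rotation acts on qubit $q_j$. For a unitary $Y$ on a new register, let $C[Y]$ be the circuit in which each $P(z^{k_j})$ is replaced by $Y^{k_j}$, controlled on qubit $q_j$.
\end{definition}

The controlled gate is $I\otimes\ket0\bra0+Y^{k_j}\otimes\ket1\bra1$. Expanding the product gives
\begin{equation}
\label{eq:subst}
C[Y]=\sum_kY^k\otimes C_k .
\end{equation}

\begin{definition}[Increments]
Let $N=2^r$ and $|w|=1$. The \emph{twisted increment} $Y_w$ on $r$ qubits is
\[
Y_w\ket j=\ket{j+1}\quad(0\le j<N-1),\qquad Y_w\ket{N-1}=w\ket0 .
\]
Thus $Y_1$ is the increment modulo $N$. Let $\widehat Y$ be the increment modulo $2N$ on the counter extended by the winding qubit, which is its most significant bit.
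\end{definition}

\subsection*{Algorithmic procedure}

\noindent\textbf{Input.} An $\ba$-circuit with $g\ge1$ rotations.

\smallskip
\noindent\textbf{Output.} The circuit formed by Steps 2--5, in that order.

\medskip
\noindent\textbf{Step 1: Lifting to the LCM grid.}
Write the input as $C(\zeta)$ in the form~\eqref{eq:family}, with $0\le k_j<L$. Any ancillas of the input are treated as data. Let $N=2^r$ be the least power of two with $N\ge gL$.

\smallskip
\noindent\textbf{Step 2: Counter preparation.}
Prepare $\psi_r$ on a clean counter, using Lemma~\ref{lem:digits}(ii). Add a winding qubit in the state $\ket0$.

\smallskip
\noindent\textbf{Step 3: Winding correction.}
Apply $C[\widehat Y]$. Apply $P(\zeta^N)$ to the winding qubit, using Lemma~\ref{lem:digits}(i). Apply $C[\widehat Y]^\dagger$.

\smallskip
\noindent\textbf{Step 4: Execution.}
Apply $C[Y_1]$ to the counter and the data.

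\smallskip
\noindent\textbf{Step 5: Counter release.}
Undo the preparation of $\psi_r$.

\subsection*{Correctness and rotation count}

\begin{lemma}[Winding identity]
\label{lem:winding}
Suppose that $k_1+\dots+k_g\le N$. For every $|w|=1$ and every state $y$ of the counter and the data,
\[
(I\otimes C[Y_1])\;C[\widehat Y]^\dagger\;(P(w)\otimes I)\;C[\widehat Y]\;(\ket0\otimes y)=\ket0\otimes C[Y_w]\,y .
\]
\end{lemma}

\begin{proof}
For $0\le k\le N$, define operators on the counter by
\[
F_k\ket j=\begin{cases}\ket{j+k},&j+k<N,\\0,&j+k\ge N,\end{cases}
\qquad
F'_k\ket j=\begin{cases}0,&j+k<N,\\\ket{j+k-N},&j+k\ge N.\end{cases}
\]
Since $j+k<2N$, at most one wrap occurs. Hence
\[
Y_w^k=F_k+wF'_k,\qquad \widehat Y^k=I\otimes F_k+X\otimes F'_k .
\]
The matrices $C_k$ vanish for $k>N$. Put $B_0=\sum_kF_k\otimes C_k$ and $B_1=\sum_kF'_k\otimes C_k$. By~\eqref{eq:subst},
\[
C[Y_w]=B_0+wB_1,\qquad C[\widehat Y]=I\otimes B_0+X\otimes B_1 .
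\]
The operator $C[Y_w]$ is a product of unitaries. So $(B_0+wB_1)^\dagger(B_0+wB_1)=I$ for every $w$ on the unit circle. Comparing the coefficients of $w$ and $w^{-1}$ gives
\begin{equation}
\label{eq:orth}
B_0^\dagger B_1=B_1^\dagger B_0=0 .
\end{equation}
After $C[\widehat Y]$ and $P(w)$, the state is $\ket0\otimes B_0y+w\ket1\otimes B_1y$. Applying $C[\widehat Y]^\dagger$ gives
\[
\ket0\otimes(B_0^\dagger B_0+wB_1^\dagger B_1)y+\ket1\otimes(B_1^\dagger B_0+wB_0^\dagger B_1)y .
\]
By~\eqref{eq:orth}, the second term vanishes and the first equals
\[
\ket0\otimes(B_0+B_1)^\dagger(B_0+wB_1)y=\ket0\otimes C[Y_1]^\dagger C[Y_w]\,y .
\]
The last factor $C[Y_1]$ cancels $C[Y_1]^\dagger$.
\end{proof}

\begin{theorem}[Compression]
\label{thm:wrc}
Given an $\ba$-circuit $C$ with $g\ge1$ rotations and $|C|$ gates in all, WRC outputs in polynomial time an $\ba$-circuit that implements $C$ exactly with clean ancillas. The output has at most
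\[
2b(\ba)+s\ \le\ 2\log_2(L/4)+3s
\]
rotations, and $O(|C|+g\log(gL))+\mathrm{poly}(s,\log(gL))$ gates. For $\ba=(L)$ it has at most $2\lceil\log_2L\rceil-3$ rotations. For $\ba=(2^k)$, $k\ge2$, it has at most $2k-4$.
\end{theorem}

\begin{proof}
Put $w=\zeta^N$. Then
\[
Y_w\psi_r=h^r\Bigl(\sum_{j=1}^{N-1}\zeta^{1-j}\ket j+\zeta^N\zeta^{-(N-1)}\ket0\Bigr)=\zeta\,\psi_r .
\]
By~\eqref{eq:subst}, $C[Y_w](\psi_r\otimes x)=\psi_r\otimes C(\zeta)x$. Since $\sum_jk_j\le gL\le N$, Lemma~\ref{lem:winding} shows that Steps 3 and 4 apply $C[Y_w]$ and return the winding qubit to $\ket0$. Step 5 returns the counter to $\ket{0^r}$. This proves correctness.

The circuits $C[\widehat Y]$ and $C[Y_1]$ consist of the base gates of $C$ and $g$ controlled additions of constants. Each addition is done by loading the constant into a scratch register with $CX$ gates, applying a ripple-carry adder~\cite{CDKM}, and unloading. This takes $O(r)$ base gates and no rotations, and $r=O(\log(gL))$.

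By Lemma~\ref{lem:digits}, Steps 2 and 5 use at most $b(\ba)$ rotations each and have size $\mathrm{poly}(s,\log(gL))$, and Step 3 uses at most $s$ rotations. For $\ba=(L)$ we have $s=1$ and $b(\ba)=\lceil\log_2L\rceil-2$. If $L$ is a power of two, then $L\mid N$, so $w=1$ and Step 3 can be omitted.
\end{proof}

\begin{remark}
Together, Theorems~\ref{thm:synthesis} and~\ref{thm:wrc} show that every unitary over $R_L$ has an $\ba$-circuit with at most $2b(\ba)+s$ rotations, whatever the number of qubits. The same bound applies to the diagrams of Corollary~\ref{cor:extraction}. This replaces the single-spider normal form of~\cite{CCL}.
\end{remark}

Lemma~\ref{lem:winding} does not need $z$ to be a root of unity. It therefore gives a version of Hamming weight phasing for sequential circuits.

\begin{corollary}[One arbitrary angle]
\label{cor:angle}
Let $|z|=1$. Every circuit of base gates and $g\ge1$ gates $P(z)$ is implemented exactly by base gates and $2\lceil\log_2g\rceil+1$ rotations of the form $P(z^{\pm2^c})$.
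\end{corollary}

\begin{proof}
Take all $k_j=1$ and $r=\lceil\log_2g\rceil$. Prepare $h^r\sum_{j<2^r}z^{-j}\ket j$ with $H'^{\otimes r}$ and the $r$ rotations $P(z^{-2^c})$, $c<r$. Then argue as in Theorem~\ref{thm:wrc}, with $w=z^{2^r}$.
\end{proof}

% ======================================================
\section{Optimality of the Compression Bound}
\label{sec:lower}
% ======================================================

\subsection*{A dimension bound for reflections}

The entries of a circuit with $\rho$ rotations span a space of dimension at most $2^\rho$ over the field of the other gates. That alone gives a lower bound of about $\log_2L$. Cutting the circuit in the middle doubles it.

\begin{proposition}[Cost of a reflection]
\label{prop:reflection}
Let $F\subset\C$ be a field closed under complex conjugation. Let $v$ be a unit vector whose entries span an $F$-vector space of dimension $d\ge3$. Suppose that a circuit implements $I-2vv^\dagger$ up to a global phase, with any number of clean ancillas. Suppose also that it consists of unitaries over $F$ and $\rho$ rotations $P(w)$, with arbitrary $|w|=1$. Then
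\[
\rho\ \ge\ 2\log_2(2d/3).
\]
\end{proposition}

\begin{proof}
First assume $\rho\ge1$. Write the circuit as $C_2DC_1$. Here $D$ is one rotation, $C_1$ contains $\rho_1=\lfloor(\rho-1)/2\rfloor$ rotations, and $C_2$ contains $\rho_2=\lceil(\rho-1)/2\rceil$ rotations. Let $J$ be the isometry that appends the clean ancillas. For some real $\phi$,
\[
C_2DC_1J=e^{i\phi}J(I-2vv^\dagger).
\]
Put $B=e^{i\phi}C_2^\dagger J$, which is an isometry. The last equation becomes
\begin{equation}
\label{eq:cut}
B-DC_1J=2\,(Bv)\,v^\dagger .
\end{equation}

Each entry of $C_1$ is an $F$-linear combination of products of subsets of its $\rho_1$ phases. So the entries of $C_1J$ lie in an $F$-subspace $\mathcal V_1\subset\C$ of dimension at most $2^{\rho_1}$. In the same way, the entries of $B$ lie in an $F$-subspace $\mathcal V_2$ of dimension at most $2^{\rho_2}$.

Since $Bv\neq0$, we can choose a row $t$ with $(Bv)_t\neq0$. The matrix $D$ is diagonal; let $\delta$ be its entry in row $t$. Row $t$ of~\eqref{eq:cut} gives
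\[
2(Bv)_t\,\bar v_k\in\mathcal V_2+\delta\mathcal V_1\qquad\text{for all }k .
\]
The numbers on the left span an $F$-space of dimension $d$. Hence
\[
d\le2^{\rho_1}+2^{\rho_2}\le\tfrac32\cdot2^{\rho/2},
\]
where the second inequality is checked separately for even and odd $\rho$. This is the claim.

If $\rho=0$, insert the trivial rotation $P(1)$. The argument then gives $d\le2$, contrary to the hypothesis.
\end{proof}

\subsection*{The worst-case rotation count}

\begin{definition}
For $4\mid L$, let $\rho(L)$ be the least integer such that every unitary over $R_L$, on any number of qubits, is implemented by an $(L)$-circuit with at most $\rho(L)$ rotations.
\end{definition}

\begin{theorem}[Worst-case rotation count]
\label{thm:lower}
For every multiple $L\ge16$ of $4$,
\[
2\log_2\frac{\varphi(L)}3\ \le\ \rho(L)\ \le\ 2\lceil\log_2L\rceil-3 .
\]
The lower bound holds for the reflection $I-2\psi_m\psi_m^\dagger$ whenever $2^m\ge\varphi(L)/2$. It remains valid if rotations by arbitrary real angles and an arbitrary global phase are allowed. In particular,
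\[
\rho(L)=2\log_2L+O(\log\log\log L).
\]
\end{theorem}

\begin{proof}
The upper bound follows from Theorems~\ref{thm:synthesis} and~\ref{thm:wrc}.

The reflection has entries in $R_L$. The degree of $\zeta$ over $F=\Q(i)$ is $d=\varphi(L)/2\ge4$. The entries of $\psi_m$ are $h^m\zeta^{-j}$ for $j<2^m$. Since $2^m\ge d$, they span a space of dimension $d$ over $F$. Base gates have entries in $F$, so Proposition~\ref{prop:reflection} gives the lower bound.

The two bounds differ by less than
\begin{equation}
\label{eq:gap}
2\log_2\frac{L}{\varphi(L)}+2\log_23-1 ,
\end{equation}
and $L/\varphi(L)=O(\log\log L)$ by~\cite[Theorem~328]{HW}.
\end{proof}

\begin{remark}[Special cases]
The gap~\eqref{eq:gap} is bounded when $L$ has a bounded number of prime factors. For $L=4p$ with $p\ge5$ prime it is below $5$, so the upper bound is within four rotations of $\rho(L)$. If $T$ gates are also free, take $F=\Q(\zeta_8)$. Then $d\ge\varphi(L)/4$, so for $\varphi(L)\ge12$ the lower bound drops by at most $2$.
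\end{remark}

\begin{example}[Heterogeneous grids]
The lower bound allows all angles, so it applies to every grid list. Theorems~\ref{thm:wrc} and~\ref{thm:lower} give the following bounds on the worst-case number of native rotations.
\begin{center}
\begin{tabular}{@{}lcccc@{}}
\toprule
Grid list $\ba$ & $L$ & $b(\ba)$ & Lower bound & Upper bound\\
\midrule
$(2^k)$, $k\ge4$ & $2^k$ & $k-2$ & $2k-5$ & $2k-4$\\
$(256,192)$ & $768$ & $8$ & $13$ & $18$\\
$(8,5,7)$ & $280$ & $7$ & $10$ & $17$\\
\bottomrule
\end{tabular}
\end{center}
The second row is the two-channel example of~\cite{CCL}.
\end{example}

\begin{example}[One arbitrary angle]
Let $z$ be transcendental with $|z|=1$, let $m\ge2$, and put $v=h^m(\ket0+z\ket1)^{\otimes m}$. Since $P(z^{-1})=z^{-1}XP(z)X$, the reflection $I-2vv^\dagger$ has, up to a global phase, a circuit of base gates and $g=2m$ gates $P(z)$. The entries of $v$ span a space of dimension $m+1$ over $\Q(i)$. Proposition~\ref{prop:reflection} therefore requires $2\log_2((g+2)/3)$ rotations. So the bound of Corollary~\ref{cor:angle} is optimal up to an additive constant.
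\end{example}

% ======================================================
\section{Discussion, limitations, and outlook}
\label{sec:outlook}
% ======================================================

\subsection*{Interpretation of the results}

The LCM of the grid orders determines exactly which unitaries are reachable. It also determines the worst-case number of rotations, up to the additive terms above. The two terms in the count $2b(\ba)+s$ have separate origins. The first pays for creating and removing a phase reference, and Proposition~\ref{prop:reflection} shows that the factor $2$ cannot be avoided. The second pays for the winding of the counter.

\subsection*{Limitations}

\begin{itemize}
\item \textbf{Cost model.}
WRC trades rotations for Toffoli gates and ancillas, and it increases the total gate count. It is relevant when rotations outside the base gate set are the scarce resource. We make no claim about performance on a device.

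\item \textbf{Ancillas.}
For $L=2^k$, Deaconu's bound of one ancilla~\cite{Dea} is better than that of Theorem~\ref{thm:synthesis}. Our gain there is in the range of $L$. The circuits produced by WRC use more ancillas than Theorem~\ref{thm:synthesis} does.

\item \textbf{Efficiency of extraction.}
WRC is efficient on circuits. Corollary~\ref{cor:extraction} passes through the matrix of the diagram and is not efficient. Circuit extraction from general ZX-diagrams is \#P-hard~\cite{BKW}.

\item \textbf{Scope of the lower bound.}
Theorem~\ref{thm:lower} is a worst-case bound for exact unitary circuits. It does not cover measurement, feed-forward or approximation, and WRC need not be optimal on a particular input.
\end{itemize}

\subsection*{Future directions}

\paragraph{Removing the Toffoli gate.}
Corollary~\ref{cor:cyclotomic} and~\cite{ML} leave one family of degrees $n\ge8$, $4\mid n$, undecided: those with $n\equiv4\pmod8$ and at least two distinct odd prime factors. The smallest is $n=60$. By Theorem~\ref{thm:synthesis}, the question for such $n$ is equivalent to whether the Clifford-cyclotomic gates implement one gate, the Toffoli gate, with clean ancillas.

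\paragraph{One ancilla.}
It is natural to ask whether a single ancilla suffices for every $n$ divisible by $8$, as it does for powers of two.

\paragraph{The remaining gap.}
We do not know whether $\rho(L)$ follows $2\log_2L$ or $2\log_2\varphi(L)$ when $L$ has many small prime factors.

% ======================================================
\appendix
\section{Detailed proof of the dilation lemma}
\label{app:proofs}
% ======================================================

Kliuchnikov, Maslov and Mosca~\cite{KMM} use the four-square theorem to complete a short dyadic vector to a unit vector. We need a matrix version in which the number of added rows is linear in the dimension.

\begin{lemma}[Dyadic Gram factorization]
\label{lem:gram}
Every positive definite Hermitian $n\times n$ matrix $M$ over $\D$ equals $Z^\dagger Z$ for some $4n\times n$ matrix $Z$ over $\D$.
\end{lemma}

\begin{proof}
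Fix $\varepsilon=2^{-t}$ so small that $M-2\varepsilon^2I$ is positive definite. Approximate the square root of this matrix by a matrix $Z_1$ over $\D$. Then
\[
E=M-2\varepsilon^2I-Z_1^\dagger Z_1
\]
is Hermitian, has entries in $\D$, and can be made arbitrarily small with $\varepsilon$ fixed.

Define an upper triangular matrix $Z_2=(y_{jk})$ row by row, by
\[
y_{jj}=\varepsilon,\qquad
y_{jk}=\varepsilon^{-1}\Bigl(E_{jk}-\sum_{l<j}\overline{y_{lj}}\,y_{lk}\Bigr)\quad(j<k).
\]
Its entries lie in $\D$, because $\varepsilon^{-1}$ is an integer. By construction $(Z_2^\dagger Z_2)_{jk}=E_{jk}$ for $j<k$, and hence for all $j\neq k$. Therefore
\[
\Delta=M-Z_1^\dagger Z_1-Z_2^\dagger Z_2=2\varepsilon^2I+E-Z_2^\dagger Z_2
\]
is diagonal, with entries in $\Z[1/2]$.

By induction on $j$, each $y_{jk}$ with $j<k$ tends to $0$ as $E\to0$. Thus $\Delta\to\varepsilon^2I$, and we may choose $Z_1$ so that every diagonal entry of $\Delta$ is positive.

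A positive element of $\Z[1/2]$ is a positive integer divided by a power of $4$. By Lagrange's four-square theorem it equals $|u|^2+|u'|^2$ for some $u,u'\in\D$. So $\Delta=Z_3^\dagger Z_3+Z_4^\dagger Z_4$ for diagonal matrices $Z_3,Z_4$ over $\D$. Stacking $Z_1,\dots,Z_4$ gives $Z$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dilation}]
Apply Lemma~\ref{lem:gram} to $M=I-K^\dagger K$. Then $V=\begin{pmatrix}K\\Z\end{pmatrix}$ is a $5n\times n$ matrix over $\D$ with $V^\dagger V=I$. The $6n\times6n$ matrix
\[
\begin{pmatrix}0&V^\dagger\\V&I-VV^\dagger\end{pmatrix}
\]
is Hermitian and squares to the identity, so it is unitary. Divided into $n\times n$ blocks, it has $K$ in position $(2,1)$. Exchange its first two block rows and take the direct sum with $I_{2n}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACGMMR}
M.~Amy, M.~Crawford, A.~N.~Glaudell, M.~L.~Macasieb, S.~S.~Mendelson and N.~J.~Ross.
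Catalytic embeddings of quantum circuits. arXiv:2305.07720, 2023.

\bibitem{AGKMMR}
M.~Amy, A.~N.~Glaudell, S.~Kelso, W.~Maxwell, S.~S.~Mendelson and N.~J.~Ross.
Exact synthesis of multiqubit Clifford-cyclotomic circuits. arXiv:2311.07741, 2023.

\bibitem{AGR}
M.~Amy, A.~N.~Glaudell and N.~J.~Ross.
Number-theoretic characterizations of some restricted Clifford+$T$ circuits. \emph{Quantum} 4, 252, 2020.

\bibitem{BKW}
N.~de~Beaudrap, A.~Kissinger and J.~van~de~Wetering.
Circuit extraction for ZX-diagrams can be \#P-hard. \emph{ICALP}, 119:1--119:19, 2022.

\bibitem{Ben}
C.~H.~Bennett.
Logical reversibility of computation. \emph{IBM J.\ Res.\ Dev.} 17, 525--532, 1973.

\bibitem{BCCKS}
D.~W.~Berry, A.~M.~Childs, R.~Cleve, R.~Kothari and R.~D.~Somma.
Exponential improvement in precision for simulating sparse Hamiltonians. \emph{STOC}, 283--292, 2014.

\bibitem{CCL}
G.~Cho, J.~Cheng and E.~Li.
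Weighted projective-line ZX-calculus: quantized orbifold geometry for quantum compilation. arXiv:2512.00682, 2025.

\bibitem{CDKM}
S.~A.~Cuccaro, T.~G.~Draper, S.~A.~Kutin and D.~P.~Moulton.
A new quantum ripple-carry addition circuit. arXiv:quant-ph/0410184, 2004.

\bibitem{Dea}
M.~Deaconu.
An arithmetic characterization of Clifford-cyclotomic circuits. arXiv:2612.11384, 2026.

\bibitem{DR}
L.~Dinh and N.~J.~Ross.
Contributions to the theory of Clifford-cyclotomic circuits. arXiv:2508.14674, 2025.

\bibitem{Gid}
C.~Gidney.
Halving the cost of quantum addition. \emph{Quantum} 2, 74, 2018.

\bibitem{GF}
C.~Gidney and A.~G.~Fowler.
Efficient magic state factories with a catalyzed $\ket{CCZ}$ to $2\ket T$ transformation. \emph{Quantum} 3, 135, 2019.

\bibitem{GS}
B.~Giles and P.~Selinger.
Exact synthesis of multiqubit Clifford+$T$ circuits. \emph{Phys.\ Rev.\ A} 87, 032332, 2013.

\bibitem{HW}
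G.~H.~Hardy and E.~M.~Wright.
\emph{An Introduction to the Theory of Numbers}, 6th ed. Oxford University Press, 2008.

\bibitem{JPV}
E.~Jeandel, S.~Perdrix and R.~Vilmart.
A generic normal form for ZX-diagrams and application to the rational angle completeness. \emph{LICS}, 2019.

\bibitem{KRW}
A.~Kissinger, N.~J.~Ross and J.~van~de~Wetering.
Catalysing completeness and universality. arXiv:2404.09915, 2024.

\bibitem{KSV}
A.~Yu.~Kitaev, A.~H.~Shen and M.~N.~Vyalyi.
\emph{Classical and Quantum Computation}. American Mathematical Society, 2002.

\bibitem{Kiv}
I.~D.~Kivlichan et al.
Improved fault-tolerant quantum simulation of condensed-phase correlated electrons via Trotterization. \emph{Quantum} 4, 296, 2020.

\bibitem{KMM}
V.~Kliuchnikov, D.~Maslov and M.~Mosca.
Asymptotically optimal approximation of single qubit unitaries by Clifford and $T$ circuits using a constant number of ancillary qubits. \emph{Phys.\ Rev.\ Lett.} 110, 190502, 2013.

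\bibitem{ML}
J.~Mare\v{c}ek and R.~Lawrence.
Exact non-Clifford gates from non-Abelian topological order. arXiv:2612.07095, 2026.

\bibitem{NC}
M.~A.~Nielsen and I.~L.~Chuang.
\emph{Quantum Computation and Quantum Information}. Cambridge University Press, 2000.

\bibitem{Was}
L.~C.~Washington.
\emph{Introduction to Cyclotomic Fields}, 2nd ed. Springer, 1997.

\bibitem{Zyg}
A.~Zygmund.
\emph{Trigonometric Series}, Vol.~II, 2nd ed. Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
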